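\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\lrb}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator{\repr}{repr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SI}{SumIndex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Proof of Hardness for Approximate Distance Labeling\\ in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance labeling scheme stores a bit string at each vertex of a graph, so that any two of the strings yield an estimate of the distance between their vertices. Kopelowitz, Korin, and Roditty [arXiv 2026] proved that stretch below $1+1/k$ on unweighted graphs with $O(n^{1+1/k})$ edges forces labels of $\SI(n)/2^{C_k\sqrt{\log n}}$ bits, where $\SI(n)$ is the communication complexity of the Sum-Index problem. Their proof combines a graph built from $3$-AP-free sets with a chain of reductions through two promise versions of Sum-Index.

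We give a direct proof of about one page. Each vertex carries a counter that adds up the squared lengths of the steps leading to it, and the parallelogram law then identifies the middle vertex of a shortest path. The proof needs no $3$-AP-free sets, promise problems, random shifts, or carries, and it invokes no earlier theorem. It gives $C_k=6$ for every $k$. We also give a short proof of the version of the bound stated in terms of $r_3(N)$, and raise the stretch threshold to $1+2/(2k-1)$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

How much must each vertex of a graph remember if any two vertices are to work out their distance without consulting the graph? \emph{Labeling schemes} make this question precise, and for sparse graphs it is far from settled.

\paragraph{Distance labeling schemes.}
A scheme for a family of graphs has two parts. The coder sees a graph $G$ of the family and gives each vertex a binary label. The decoder sees only the labels of two vertices $u,v$ and returns a value $\hat d(u,v)\in[0,\infty]$. The scheme has \emph{stretch} $\sigma$ if it always holds that
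\[
\dist_G(u,v)\le \hat d(u,v)\le \sigma\cdot\dist_G(u,v).
\]
Its \emph{maximum label size} is the length of the longest label it uses on the family. All graphs in this paper are undirected and unweighted unless stated otherwise.

\paragraph{Schemes for sparse graphs.}
Exact distances in arbitrary $n$-vertex graphs take $\Theta(n)$ bits per label~\cite{GPPR04}. With $O(n)$ edges, $o(n)$ bits suffice~\cite{ADKP16,GKU16}, while counting gives a lower bound of only $\Omega(\sqrt n)$~\cite{GPPR04}. The evidence that the truth is nearly linear comes from communication complexity.

\paragraph{Sum-Index.}
Write $\lrb n=\{0,\dots,n-1\}$.

\begin{definition}[Sum-Index]
Alice knows a string $S\in\{0,1\}^n$ and an index $i\in\lrb n$. Bob knows the same string and an index $j\in\lrb n$. Each sends a single message to a referee, who sees nothing else and has to announce $S[(i+j)\bmod n]$. We let $\SI(n)$ be the least number $B$ such that some correct deterministic protocol never uses a message longer than $B$ bits.
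\end{definition}

The known bounds on $\SI(n)$ are $\Omega(\sqrt n)$~\cite{PRS97,BGKL03} and $n/2^{\Omega(\sqrt{\log n})}$~\cite{Amb96}. Kosowski, Uzna\'nski, and Viennot~\cite{KUV19} showed that exact labels for graphs of maximum degree $3$ need $\SI(n)/2^{O(\sqrt{\log n})}$ bits. Kopelowitz, Korin, and Roditty~\cite{KKR26} obtained a bound of this form for a constant stretch larger than $1$, in graphs with $O(n^{1+1/k})$ edges. Theirs is the only earlier proof of that result that we know of.

\subsection{Our Results}

Our main contribution is a short, self-contained proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer. There are infinitely many $n$ for which the following holds. If a distance labeling scheme for the $n$-vertex graphs with at most $n^{1+1/k}$ edges has stretch less than $1+1/k$, then its maximum label size is at least
\[
\frac{\SI(n)}{2^{6\sqrt{\log n}}}.
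\]
\end{theorem}

This is the main theorem of~\cite[Theorem~1.1]{KKR26}, with $6$ in place of a constant $C_k$. The constant that comes out of their proof grows like $\sqrt k$. Our proof consists of one lemma (Section~\ref{sec:construction}) and one protocol (Section~\ref{sec:lb}).

In~\cite{KKR26} the result is deduced from a bound involving $r_3(N)$, the largest size of a \emph{$3$-AP-free} subset of $\lrb N$. A set $A$ is $3$-AP-free if $a+a'=2s$ with $a,a',s\in A$ implies $a=a'=s$. We do not need that bound, but it would benefit from any future improvement on $r_3(N)$, so Section~\ref{sec:r3} gives it a direct proof as well.

\begin{theorem}[{\cite[Theorem~1.2]{KKR26}}]\label{thm:r3}
Let $k\ge1$ and $N\ge2$ be integers, and let $n=(2k+1)(9N)^k$. Every scheme as in Theorem~\ref{thm:main} has maximum label size
\[
\Omega\!\left(\frac{r_3(N)^k}{2^kN^k\log(N^k)}\cdot\SI(N^k)\right),
\]
where the hidden constant is absolute.
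\end{theorem}

Finally, Section~\ref{sec:stretch} shows that Theorem~\ref{thm:main} holds for every stretch less than $1+2/(2k-1)$.

\subsection{Technical overview}

\paragraph{The proof template.}
The outline is that of~\cite{KUV19,KKR26}. The players write $S$ into the middle layer of a layered graph, turn their indices into digit vectors $x$ and $y$, and send the labels of vertices at positions $2x$ and $2y$ in the two outer layers. The graph must force a shortest path through position $x+y$ of the middle layer. The distance then reveals the bit stored there.

\paragraph{The previous constructions.}
In~\cite{KUV19} the midpoint is forced by quadratic edge weights. The weights are then removed by subdividing edges, which makes paths long and the tolerable stretch $1+o(1)$. In~\cite{KKR26} the midpoint is forced by drawing steps from a $3$-AP-free set $A$. Paths now have only $2k$ edges, but the graph serves only pairs with $y-x\in A^k$. Returning from these pairs to Sum-Index takes two promise problems, a random cover by shifts, and an enumeration of carry vectors. The final estimate also uses a Behrend-type bound~\cite{Beh46}, the $\Omega(\sqrt n)$ bound for Sum-Index, and a lemma on rescaling its input length.

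\paragraph{Recording the weight in the vertex.}
We keep the quadratic weights of~\cite{KUV19}, but store their running total in a counter that is part of the vertex. Every edge has length one, and the choice of the last vertex prescribes the total. One value, $2\|x-y\|^2$, forces the midpoint. Bob does not know this value, so he sends a label for every value and the referee picks. Thus all pairs $x,y$ are served and there is no promise to remove.

This is affordable if the counter has a small range. We therefore use about $\sqrt{\log n}$ digits, each of about $\sqrt{\log n}$ bits, which gives range $2^{O(\sqrt{\log n})}$. To keep the path length at $2k$, one edge changes a $1/k$ fraction of the digits at once.

\paragraph{Sources of the ideas.}
The grid, the squared weights and the encoding of $S$ come from~\cite{KUV19}, who build on~\cite{AMS13}. The gap between $2k$ and $2k+2$ is from~\cite{KKR26}, and our treatment of the high part of an index is a version of their rescaling lemma. Certifying a midpoint by squared norms goes back to Behrend~\cite{Beh46} and entered communication complexity through~\cite{CFL83}. Identity~\eqref{eq:parallelogram} below underlies the Exactly-$N$ protocol of Alon and Shraibman~\cite{AS20}; see also~\cite[Section~2]{LS21}. Moving a weight into the vertex is the classical time expansion of a network~\cite{FF58}, and a shared extra coordinate enforces unique paths in the shortcut lower bounds of~\cite{VXX24,HXX24}. Our contribution is to combine these devices so that the reduction works for Sum-Index itself.

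\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Graphs.}
A graph is \emph{layered} if its vertices are divided into layers $0,\dots,2k$ and all edges join consecutive layers. A path from layer $0$ to layer $2k$ has even length at least $2k$. If its length is exactly $2k$, it visits every layer once.

\begin{observation}\label{obs:gap}
Let $u$ and $v$ lie in layers $0$ and $2k$ of a layered graph. Under a scheme with stretch less than $1+1/k$, their labels determine whether $\dist(u,v)=2k$.
\end{observation}

\begin{proof}
If $\dist(u,v)=2k$, then $\hat d(u,v)<2k+2$. Otherwise $\hat d(u,v)\ge\dist(u,v)\ge2k+2$.
\end{proof}

\paragraph{Labels.}
We write $L$ for the maximum label size of the scheme at hand. The decoder is not constant, so $L\ge1$. When a player sends a list of labels, each is padded to $L+1$ bits by a one followed by zeros, and the list is sent in a fixed order. The referee can therefore extract any label in it.

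\paragraph{Vectors.}
Norms are Euclidean and logarithms are binary. For $z\in\mathbb Z^d$ put $\repr_q(z)=\sum_{p\in\lrb d}z_pq^p$. This map is additive on $\mathbb Z^d$, and it restricts to a bijection from $\lrb q^d$ to $\lrb{q^d}$.

\section{Layered Graphs from Sums of Squares}\label{sec:construction}

\begin{lemma}\label{lem:graph}
Let $k,d,q$ be positive integers with $k\mid d$. Put $H=2dq^2$ and $n=(2k+1)(2q)^dH$. For every $f:\lrb{2q}^d\to\{0,1\}$ there is a layered graph $G_f$ on the $n$ vertices
\[
(\ell,z,h)\in\lrb{2k+1}\times\lrb{2q}^d\times\lrb H,
\]
where $\ell$ is the layer, with the following properties.
\begin{enumerate}
\item It has at most $n^{1+1/k}$ edges.
\item For all $x,y\in\lrb q^d$, the vertices $u=(0,2x,0)$ and $v=(2k,2y,2\|x-y\|^2)$ are at distance $2k$ if and only if $f(x+y)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call $z$ the \emph{position} of the vertex and $h$ its \emph{counter}.

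\paragraph{Edges.}
Split the $d$ coordinates into blocks $0,\dots,k-1$ of equal size. Join $(\ell,z,h)$ to $(\ell+1,z',h')$ when
\[
z\text{ and }z'\text{ agree outside block }\ell\bmod k,
\qquad\text{and}\qquad h'=h+\|z'-z\|^2.
\]
Then isolate every vertex $(k,z,h)$ with $f(z)=0$ by deleting its edges. A vertex has at most $(2q)^{d/k}\le n^{1/k}$ neighbors in the next layer, which proves the first property.

\paragraph{If $f(x+y)=1$.}
Starting at $u$, add the blocks of $y-x$ to the position one at a time, and then do so again. Each block of the position always equals the corresponding block of $2x$, $x+y$ or $2y$, so the position stays in $\lrb{2q}^d$. The counter rises from $0$ to $2\|x-y\|^2<H$. The position in layer $k$ is $x+y$, so no edge we need was deleted. This \emph{critical path} reaches $v$ in $2k$ steps.

\paragraph{If the distance is $2k$.}
Take a path of length $2k$ from $u$ to $v$, and let $z$ be its position in layer $k$. Its first $k$ steps act on different blocks, so together they raise the counter by $\|z-2x\|^2$. In the same way its last $k$ steps raise the counter by $\|z-2y\|^2$. By the parallelogram law,
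\begin{equation}\label{eq:parallelogram}
\|z-2x\|^2+\|z-2y\|^2=2\|x-y\|^2+2\|z-(x+y)\|^2.
\end{equation}
The left side is the counter of $v$, which is $2\|x-y\|^2$. Hence $z=x+y$. The vertex of the path in layer $k$ is not isolated, so $f(x+y)=1$.
\end{proof}

\section{Approximate Distance Labeling Lower Bound}\label{sec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge18$ be any multiple of $k$, let $q=2^d$, and take $H$ and $n$ from Lemma~\ref{lem:graph}. Then $n=RM$, where
\[
M=q^d=2^{d^2}\qquad\text{and}\qquad R=(2k+1)2^dH.
\]
We turn a scheme for this $n$ into a protocol for Sum-Index on strings $S$ of length $n$. For $c\in\lrb R$ define
\[
f_c(z)=S\big[(cM+\repr_q(z))\bmod n\big].
\]
Both players know the $R$ graphs $G_{f_c}$, and hence their labels. They write their indices as
\[
i=i'M+\repr_q(x),\qquad j=j'M+\repr_q(y),\qquad\text{with } i',j'\in\lrb R\text{ and }x,y\in\lrb q^d.
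\]
\begin{itemize}
\item Alice sends $i$ and, for every $c\in\lrb R$, the label of $(0,2x,0)$ in $G_{f_c}$.
\item Bob sends $j$ and, for every $c\in\lrb R$ and $h\in\lrb H$, the label of $(2k,2y,h)$ in $G_{f_c}$.
\end{itemize}
From $i$ and $j$ the referee computes $c=(i'+j')\bmod R$ and $h=2\|x-y\|^2$. By Observation~\ref{obs:gap} and Lemma~\ref{lem:graph}, the two labels sent for these values determine $f_c(x+y)$. Since $\repr_q$ is additive and $n=RM$, this bit is $S[(i+j)\bmod n]$.

An index takes $d^2+\lceil\log R\rceil\le RH$ bits, and each message contains at most $RH$ labels. Thus $\SI(n)\le RH(L+2)\le3RH\cdot L$. Using $k\le d$ and $d\ge18$,
\[
3RH=12(2k+1)d^2\,2^{5d}\le36d^3\,2^{5d}\le2^{6d}\le2^{6\sqrt{\log n}}.
\]
Letting $d$ vary gives infinitely many $n$.
\end{proof}

\section{The Bound in Terms of $r_3(N)$}\label{sec:r3}

Here we use a cyclic version of the graph of~\cite{KKR26}, together with a random cover by translates as in~\cite{CFL83,KKR26}. The change is that we translate the \emph{steps of the graph}, rather than the inputs of the players. This again avoids promise problems and carries.

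\begin{proof}[Proof of Theorem~\ref{thm:r3}]
Let $A\subseteq\lrb N$ be $3$-AP-free with $|A|=r_3(N)$. Let $\Gamma=\mathbb Z_{2N}^k$, identified as a set with $\lrb{2N}^k$, and put $\rho=|\Gamma|/|A|^k$. If we draw $\tau=\lfloor\rho\ln|\Gamma|\rfloor+1$ independent uniform translates of $A^k$, a given element of $\Gamma$ is missed with probability at most $e^{-\tau/\rho}<1/|\Gamma|$. So we may fix $T\subseteq\Gamma$ with $T+A^k=\Gamma$ and $|T|\le\tau=O(\rho\log(N^k))$.

Given $S\in\{0,1\}^{N^k}$ and $t\in T$, define a layered graph $G_t$ on $\lrb{2k+1}\times\Gamma$. Join $(\ell,z)$ to $(\ell+1,z')$ when $z'$ arises from $z$ by adding an element of $t_b+A$ to coordinate $b=\ell\bmod k$. Isolate every $(k,z)$ with $S[\repr_N(z)\bmod N^k]=0$, and add isolated vertices until there are $n$ vertices. There are at most $nN\le n^{1+1/k}$ edges.

Write $i=\repr_N(x)$ and $j=\repr_N(y)$ with $x,y\in\lrb N^k$. Alice sends $i$ and the label of $(0,2x)$ in every $G_t$. Bob sends $j$ and the label of $(2k,2y)$ in every $G_t$. The referee chooses $t\in T$ and $s\in A^k$ with $y-x=t+s$ in $\Gamma$.

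Consider $G_t$ before any vertex is isolated. A path of length $2k$ from $(0,2x)$ to layer $2k$ changes each coordinate $b$ once in each half, by $t_b+a_b$ and by $t_b+a'_b$ with $a_b,a'_b\in A$. It ends at $(2k,2y)$ exactly when $a_b+a'_b\equiv2s_b\pmod{2N}$ for all $b$. Both sides lie in $\lrb{2N}$, so they are equal, and therefore $a_b=a'_b=s_b$. Hence there is exactly one such path, and its middle vertex is $(k,x+y)$. No coordinate of $x+y$ wraps around, so $\repr_N(x+y)=i+j$. The path thus survives in $G_t$ if and only if $S[(i+j)\bmod N^k]=1$, and the referee learns this bit by Observation~\ref{obs:gap}. We conclude that
\[
\SI(N^k)\le\lceil\log(N^k)\rceil+|T|(L+1)=O\!\left(\frac{2^kN^k\log(N^k)}{r_3(N)^k}\right)\cdot L.\qedhere
\]
\end{proof}

\section{A Consequence for Larger Stretch}\label{sec:stretch}

The two central edges of a critical path can be merged at no cost.

\begin{corollary}\label{cor:stretch}
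Theorem~\ref{thm:main} remains true with $1+2/(2k-1)$ in place of the stretch threshold $1+1/k$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:graph} uses only that each half of the graph treats every block once. We may therefore let the second half treat the blocks in reverse order, as in~\cite{KUV19}. The two edges of a critical path at layer $k$ then add the same vector to the position.

For every two-edge path of $G_f$ from layer $k-1$ to layer $k+1$ whose edges add the same vector to the position, insert an edge between its ends. Then delete all edges at layer $k$. Each such path is determined by its first edge, so the number of edges does not grow.

In the new graph, the distance between the vertices $u,v$ of Lemma~\ref{lem:graph} is either $2k-1$ or at least $2k+1$. If $f(x+y)=1$, the shortened critical path has length $2k-1$. Conversely, a path of length $2k-1$ uses one new edge and expands to a path of length $2k$ in $G_f$, so $f(x+y)=1$. Any stretch less than $(2k+1)/(2k-1)$ separates the two cases, and the protocol of Section~\ref{sec:lb} applies unchanged.
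\end{proof}

\end{document}
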